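\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\ha}{\hat{\mathfrak h}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathfrak B}
\newcommand{\T}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\setcounter{section}{-1}

\begin{center}
{\LARGE Quasi-particle bases of parafermionic spaces\\[2mm]
via level-rank duality}
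\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\em
Georgiev constructed a quasi-particle basis for the parafermionic space of the
standard $\widehat{sl}(n+1,\C)$-module of highest weight
$k_0\hat\Lambda_0+k_j\hat\Lambda_j$ and level $k$. From it he deduced the
type $A$ case of the character formula of Kuniba, Nakanishi and Suzuki.

We give a short direct proof of his theorem. In the Fock space of $(n+1)k$
charged fermions, the affine algebra commutes with the currents of
$\widehat{sl}(k,\C)$. The leading terms of the quasi-particles, and those of the
powers of these dual currents, are vertex operators attached to dual bases.
Spanning and independence then both follow from one elementary lemma on
symmetric functions. The proof uses no principal subspace, no straightening of
quasi-particle monomials and no intertwining operators.
\end{abstract}

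\section{Introduction}

\subsection{}
We first recall the theorem of [GeII]. Let $\g=sl(n+1,\C)$, with Cartan
subalgebra $\h\cong\h^*$, simple roots $\alpha_i$, fundamental weights
$\Lambda_i$, root lattice $Q$ and Cartan matrix $(A_{ii'})$. Fix $k\ge2$,
$1\le j\le n$ and nonnegative integers $k_0,k_j$ with $k_0+k_j=k$. Put
\[
\hat\Lambda=k_0\hat\Lambda_0+k_j\hat\Lambda_j,\qquad \Lambda=k_j\Lambda_j .
\]
Let $L$ be the standard $\ga$-module of highest weight $\hat\Lambda$, with
highest weight vector $v$. Let $\ha^\pm$ be the span of the $h(\pm m)$ with
$h\in\h$, $m>0$. The \emph{coset subspace} $\Omega\subset L$ consists of the
vectors killed by $\ha^+$. One has $L\cong U(\ha^-)\otimes\Omega$
([K], Lemma 9.13), so there is a projection $\pi:L\to\Omega$ along $\ha^-L$.
The group $kQ$ acts on $\Omega$ by translations $\rho(k\alpha)$, recalled in
Section 1. The space of coinvariants $\Omega_{kQ}$ is the
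\emph{parafermionic space}.

Let $X_{\alpha_i}(z)=\sum_m x_{\alpha_i}(m)z^{-m-1}$ be the current of a simple
root. The \emph{quasi-particles} of color $i$ and charge $s$ are the
coefficients of
\[
X_{\alpha_i}(z)^s=\sum_{m\in\Z}x_{s\alpha_i}(m)\,z^{-m-s}.
\]
Georgiev singles out, by difference conditions, a set $\B$ of products of
operators $\pi x_{s\alpha_i}(m)$ with $s\le k-1$ (Definition \ref{def} below).
His main result ([GeII], Theorems 4.1 and 4.2) says that \emph{the vectors
$\rho(k\alpha)\,b\,v$, with $\alpha\in Q$ and $b\in\B$, form a basis of
$\Omega$}. Equivalently, the $b\,v$ give a basis of $\Omega_{kQ}$. Counting this
basis yields the character formula (\ref{char}). For the vacuum module that
formula was conjectured in [KNS], and for $n=1$ it goes back to Lepowsky and
Primc [LP].

\subsection{}
The proof in [GeII] rests on the basis of the principal subspace obtained in
[GeI]. There spanning is proved by straightening monomials with relations among
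the currents, and independence by an induction with intertwining operators.
Further relations and a second independence argument carry the basis over to
$\Omega$. Butorac, Ko\v zi\'c and Primc [BKP] extended this approach to all
untwisted types, again starting from bases of principal subspaces.

A second approach, due to Feigin and Stoyanovsky [FS] and developed in [FJMMT]
and [AKS], gives the characters. The dual of the principal subspace is described
as a space of symmetric rational functions. This space is filtered by
restriction to diagonals, and the zeros and poles of each restriction are
determined. The module $L$ is then recovered as a limit of translates of the
principal subspace. The vacuum character has also been derived from crystal
paths [HKKOTY].

\subsection{}
In both approaches the upper bound on the size of $\Omega$ comes from
\emph{relations} among the currents. We obtain it from operators that
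\emph{commute} with the currents, and we work with $L$ from the start.

Realize $L$ in the Fock space of the lattice of integer $(n+1)\times k$ matrices.
This space also carries the simple root currents $J_1(z),\dots,J_{k-1}(z)$ of
$\widehat{sl}(k,\C)$, which commute with $\ga$. For a suitable grading, the
leading terms of $X_{\alpha_i}(z)^s$ and of $J_s(z)^i$ are single vertex
operators $\Gamma_{\beta_{i,s}}(z)$ and $\Gamma_{\gamma_{i,s}}(z)$, and
\[
\ip{\beta_{i,s}}{\gamma_{i',s'}}=\delta_{ii'}\delta_{ss'} .
\]
By commutativity, $J_s(z)^i$ is no more singular on any vector of $L$ than it is
on $v$. This confines the leading terms of all vectors of $\Omega$ to an explicit
space $\T$ (Proposition \ref{bound}). The leading terms of Georgiev's vectors
form a basis of the same space (Lemma \ref{tops}), and the theorem follows.

\subsection{}
Several ingredients are known. The commuting actions are Frenkel's level-rank
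duality [F2]. The degeneration of $X_{\alpha_i}(z)^s$ to one vertex operator is
the $\varepsilon$-method of [FJMMT], where it gives the lower bound on the
character; it is close to the projections used in [GeI]. Lemma \ref{sym} is a
form of the basis theorem for principal subspaces of lattices [R], [MP], [Ka],
combined with Kawasetsu's duality between the principal subspaces of dual bases
([Ka], Theorem 7.2). We prove it directly. For a degeneration of level three
parafermionic spaces that serves another purpose, see [Mi], Section 1.11.

What is new, to our knowledge, is the use of the dual currents for the upper
bound. This step is particular to type $A$, which is the setting of [GeII]; it
does not recover the other types treated in [BKP]. Apart from basic facts on
standard modules and symmetric functions, the only result we quote is the vertex
operator construction of level one modules.

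\subsection{}
Section 1 realizes $\Omega$ in the Fock space. Section 2 computes the powers of
the two families of currents. Section 3 bounds the leading terms of $\Omega$.
The basis theorem is proved in Section 4, and the characters are read off in
Section 5.

\section{The coset subspace inside a Fock space}

Let $\epsilon_1,\dots,\epsilon_{n+1}$ and $\eta_1,\dots,\eta_k$ be the standard
orthonormal bases of $\Z^{n+1}$ and $\Z^k$. For sets of indices $I,T$ write
$\epsilon_I=\sum_{l\in I}\epsilon_l$ and $\eta_T=\sum_{t\in T}\eta_t$. Put
\[
\alpha_i=\epsilon_i-\epsilon_{i+1},\quad \omega_i=\epsilon_{\{1,\dots,i\}},\qquad
\alpha'_s=\eta_s-\eta_{s+1},\quad \omega'_s=\eta_{\{1,\dots,s\}},\quad\omega'_0=0 .
\]
Let $\h\subset\C^{n+1}$ and $\h'\subset\C^k$ be the hyperplanes of coordinate sum
zero. We work with the lattice $M=\Z^{n+1}\otimes\Z^k$. Order its basis vectors
$\xi=\epsilon_l\otimes\eta_t$ first by $t$ and then by $l$. Define a
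bimultiplicative sign $\varepsilon$ on $M\times M$ by $\varepsilon(\xi,\xi')=-1$
if $\xi>\xi'$, and $\varepsilon(\xi,\xi')=1$ otherwise.

For a subspace $U\subset\C\otimes M$, let $S_U$ be the symmetric algebra on
symbols $\beta(-m)$, $m>0$, linear in $\beta\in U$. Give $\beta(-m)$ the weight
$m$. The Fock space is $F=\bigoplus_{\mu\in M}S_{\C\otimes M}\,e^\mu$. For $m>0$,
$\beta(m)$ acts as the derivation sending $\beta'(-m')$ to
$m\delta_{mm'}\ip\beta{\beta'}$, and $\beta(0)$ acts on $fe^\mu$ by $\ip\beta\mu$.
The series
\[
E^-_\beta(z)=\exp\Big(\sum_{m>0}\frac{\beta(-m)}m z^m\Big),\qquad
E^+_\beta(z)=\exp\Big(-\sum_{m>0}\frac{\beta(m)}m z^{-m}\Big)
\]
satisfy
\begin{equation}\label{wick}
E^+_\beta(z)E^-_{\beta'}(w)=(1-w/z)^{\ip\beta{\beta'}}E^-_{\beta'}(w)E^+_\beta(z).
\end{equation}
For $\beta\in M$ define the vertex operator $\Gamma_\beta(z)$ by
\begin{equation}\label{gamma}
\Gamma_\beta(z)\,fe^\mu=\varepsilon(\beta,\mu)\,z^{\ip\beta\mu}
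\big(E^-_\beta(z)E^+_\beta(z)f\big)\,e^{\mu+\beta}.
\end{equation}

We use the vertex operator construction [FK], [S], [F1] in the following form.
\emph{Attach to the matrix units of $gl(\C^{n+1}\otimes\C^k)$ the currents
$E_{\xi\xi}(z)=\sum_m\xi(m)z^{-m-1}$ and
$E_{\xi\xi'}(z)=\varepsilon(\xi,\xi')\Gamma_{\xi-\xi'}(z)$, $\xi\ne\xi'$. Their
modes give an integrable level one representation on $F$:}
\begin{equation}\label{gl}
[Y(m),Z(m')]=[Y,Z](m+m')+m\,\delta_{m+m',0}\operatorname{tr}(YZ).
\end{equation}
The matrices $Y\otimes1$, $Y\in\g$, therefore give an action of $\ga$ at level
$k$, in which $h(m)$ acts as $(h\otimes\omega'_k)(m)$ for $h\in\h$. Put
\[
\lambda=\omega_j\otimes(\omega'_k-\omega'_{k_0}),\qquad
M_\lambda=\lambda+Q\otimes\Z^k,\qquad
V=\bigoplus_{\mu\in M_\lambda}S_{\h\otimes\C^k}\,e^\mu .
\]
Then $V$ is the usual lattice realization of
$L(\hat\Lambda_0)^{\otimes k_0}\otimes L(\hat\Lambda_j)^{\otimes k_j}$, with one
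factor for each $t$. The vector $v=e^\lambda$ is the product of the highest weight
vectors, and $L=U(\ga)v\subset V$. The translations are
\[
\rho(k\alpha)\,fe^\mu=fe^{\mu+\alpha\otimes\omega'_k},\qquad\alpha\in Q .
\]

Let $\bar\beta$ be the orthogonal projection of $\beta$ to $\h\otimes\h'$, and put
$R=S_{\h\otimes\h'}$. The space $\h\otimes\C^k$ is the orthogonal sum of
$\h\otimes\omega'_k$ and $\h\otimes\h'$. Hence the vectors of $V$ killed by
$\ha^+$ form the space $\bigoplus_\mu Re^\mu$, and the projection onto it along
$\ha^-V$ replaces each $\beta(-m)$ by $\bar\beta(-m)$. This projection extends
$\pi$, and we denote it by the same letter. Thus
$\Omega\subset\bigoplus_{\mu\in M_\lambda}Re^\mu$, and for $f\in R$,
$\mu\in M_\lambda$ and $\beta\in Q\otimes\Z^k$ we have
\begin{equation}\label{pigamma}
\pi\Gamma_\beta(z)\,fe^\mu=\varepsilon(\beta,\mu)\,z^{\ip\beta\mu}
\big(E^-_{\bar\beta}(z)E^+_{\bar\beta}(z)f\big)\,e^{\mu+\beta}.
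\end{equation}

\section{Currents and dual currents}

For $1\le s\le k-1$ let $J_s(z)$ be the current of the matrix
$1\otimes E_{s,s+1}$. Then
\[
X_{\alpha_i}(z)=\sum_{t=1}^k\Gamma_{\alpha_i\otimes\eta_t}(z),\qquad
J_s(z)=\sum_{l=1}^{n+1}\Gamma_{\epsilon_l\otimes\alpha'_s}(z).
\]

\begin{Lemma}\label{powers}
One has
\begin{equation}\label{pow}
X_{\pm\alpha_i}(z)^s=s!\sum_{|T|=s}\pm\,\Gamma_{\pm\alpha_i\otimes\eta_T}(z),\qquad
J_s(z)^i=i!\sum_{|I|=i}\pm\,\Gamma_{\epsilon_I\otimes\alpha'_s}(z),
\end{equation}
for certain signs in front of the summands. The coefficients of $J_s(z)^i$
commute with $\ga$.
\end{Lemma}

\begin{proof}
By (\ref{wick}), the product $\Gamma_\beta(z)\Gamma_{\beta'}(z)$ equals
$\pm\Gamma_{\beta+\beta'}(z)$ if $\ip\beta{\beta'}=0$, and vanishes if
$\ip\beta{\beta'}>0$. The summands of each current commute by (\ref{gl}), and
their lattice vectors are pairwise orthogonal. This gives (\ref{pow}).

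For $Y\in\g$, the matrices $Y\otimes1$ and $1\otimes E_{s,s+1}$ commute and their
product has trace zero. So $J_s(z)$ commutes with $\ga$ by (\ref{gl}), and so do
its powers.
\end{proof}

The rest of this section identifies our operators with those of [GeII]. Write
$\Omega_\nu$ for the subspace of $\h$-weight $\nu$, and ``$\const$'' for a nonzero
number, which may depend on $\nu$.

Take $s=k$ in (\ref{pow}). The projection of $\alpha_i\otimes\omega'_k$ to
$\h\otimes\h'$ is zero. The sign
$\varepsilon(\alpha_i\otimes\omega'_k,\mu)=(-1)^{\ip{\epsilon_i\otimes\omega'_k}\mu}$
depends only on the $\h$-weight of $e^\mu$, for $\mu\in M_\lambda$. So
(\ref{pigamma}) gives
\begin{equation}\label{rho}
\pi X_{\pm\alpha_i}(z)^k=\const\cdot z^{\pm\ip{\alpha_i}\nu}\rho(\pm k\alpha_i)
\quad\text{on }\Omega_\nu .
\end{equation}
In particular $\rho(kQ)$ preserves $\Omega$. The same computation applies to any
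bimultiplicative cocycle. Another choice of cocycle therefore only rescales
$\rho(k\alpha)$ on each $\Omega_\nu$, which does not affect the basis theorem.

The parafermionic current $\Psi_{\alpha_i}(z)$ is defined by removing the
Heisenberg factors from $X_{\alpha_i}(z)$. By (\ref{pigamma}) it equals
$\const\cdot z^{-\ip{\alpha_i}\nu/k}\,\pi X_{\alpha_i}(z)$ on $\Omega_\nu$. The
current $\Psi_{s\alpha_i}(z)=\sum_m\psi_{s\alpha_i}(m)z^{-m-s}$ is defined as the
value at $z_1=\dots=z_s=z$ of
\[
\prod_{a<a'}(z_{a'}-z_a)^{2/k}\;\Psi_{\alpha_i}(z_s)\cdots\Psi_{\alpha_i}(z_1).
\]
For $\beta,\beta'$ of the form $\alpha_i\otimes\eta_t$ we have
$\ip{\bar\beta}{\bar\beta'}=\ip\beta{\beta'}-2/k$. So by (\ref{wick}) the
displayed expression is
$\const\cdot\prod_a z_a^{-\ip{\alpha_i}\nu/k}\,\pi X_{\alpha_i}(z_s)\cdots X_{\alpha_i}(z_1)$
on $\Omega_\nu$. Hence
\begin{equation}\label{psi}
\psi_{s\alpha_i}\Big(m+\frac{\ip{s\alpha_i}\nu}k\Big)=\const\cdot\pi x_{s\alpha_i}(m)
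\quad\text{on }\Omega_\nu .
\end{equation}
The constants are normalized so that the $\psi$'s commute with $\rho(kQ)$ and act
on $\Omega_{kQ}$. Their values will play no role.

\section{Leading terms}

Define a linear function on $M$ by $\deg(\epsilon_l\otimes\eta_t)=l(2t-k-1)$, and
grade $F$ by $\deg fe^\mu=\deg\mu$. The \emph{leading term} $\lt(u)$ of a nonzero
vector $u$ is its nonzero component of highest degree. We call that degree
$\deg u$. Both
\[
\deg(\alpha_i\otimes\eta_t)=k+1-2t\qquad\text{and}\qquad
\deg(\epsilon_l\otimes\alpha'_s)=-2l
\]
decrease strictly with the index $t$ or $l$. So $X_{\alpha_i}(z)^s$ and
$J_s(z)^i$ each have exactly one summand of highest degree in (\ref{pow}). The
corresponding lattice vectors are
\[
\beta_{i,s}=\alpha_i\otimes\omega'_s\qquad\text{and}\qquad
\gamma_{i,s}=\omega_i\otimes\alpha'_s .
\]
We have $\deg\beta_{i,s}=s(k-s)$. The operators $\pi$ and $\rho(k\alpha)$ preserve
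the degree.

Let $C$ be the set of pairs $c=(i,s)$ with $1\le i\le n$ and $1\le s\le k-1$. For
$c,c'\in C$ and $\alpha\in Q$,
\begin{equation}\label{dual}
\ip{\beta_c}{\gamma_{c'}}=\ip{\bar\beta_c}{\gamma_{c'}}=\delta_{cc'},\qquad
\ip{\alpha\otimes\omega'_k}{\gamma_c}=0 .
\end{equation}
Every $\mu\in M_\lambda$ can be written uniquely as
\begin{equation}\label{mu}
\mu=\lambda+\sum_{c\in C}p_c\beta_c+\alpha\otimes\omega'_k,\qquad
p_c\in\Z,\ \alpha\in Q,
\end{equation}
and $p_c=p_c(\mu)=\ip{\gamma_c}{\mu-\lambda}$. The $\bar\beta_c$ form a basis of
$\h\otimes\h'$. So $R$ is the polynomial ring in the variables
$y_{c,m}=\bar\beta_c(-m)/m$, and by (\ref{dual}) the operator $\gamma_c(m)$,
$m>0$, acts on $R$ as $\partial_{c,m}=\partial/\partial y_{c,m}$. For
$p\in\Z^C$ put
\[
R_p=\big\{f\in R\ \big|\ w^{p_c}E^+_{\gamma_c}(w)f\in R[w]\text{ for all }c\in C\big\},
\qquad
\T=\bigoplus_{\mu\in M_\lambda}R_{p(\mu)}\,e^\mu .
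\]

\begin{Proposition}\label{bound}
The leading term of every nonzero $u\in\Omega$ lies in $\T$.
\end{Proposition}

\begin{proof}
Fix $c=(i,s)\in C$. Among the sets $I$ of size $i$, the number
\[
\ip{\epsilon_I\otimes\alpha'_s}\lambda=-\delta_{s,k_0}\,\big|I\cap\{1,\dots,j\}\big|
\]
is smallest for $I=\{1,\dots,i\}$, where it equals $\ip{\gamma_c}\lambda$. By
(\ref{gamma}) and (\ref{pow}), the series $w^{-\ip{\gamma_c}\lambda}J_s(w)^iv$
therefore has no negative powers of $w$. Since $u\in U(\ga)v$ and $J_s(w)^i$
commutes with $\ga$, the same is true of $w^{-\ip{\gamma_c}\lambda}J_s(w)^iu$.

The component of this series in degree $\deg u+\deg\gamma_c$ is
$\pm i!\,w^{-\ip{\gamma_c}\lambda}\,\Gamma_{\gamma_c}(w)\lt(u)$. Write
$\lt(u)=\sum_\mu f_\mu e^\mu$, and take the coefficient of $e^{\mu+\gamma_c}$. We
find that
\[
E^-_{\gamma_c}(w)\cdot w^{p_c(\mu)}E^+_{\gamma_c}(w)f_\mu
\]
has no negative powers of $w$. The first factor is an invertible power series in
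$w$, so the second has no negative powers either. As $c$ was arbitrary,
$f_\mu\in R_{p(\mu)}$.
\end{proof}

It remains to describe $R_p$. Suppose that all $p_c\ge0$, and let
$c_1,\dots,c_r$ be a list in which each $c$ occurs $p_c$ times, with equal entries
adjacent. Call $d\in\Z^r$ \emph{admissible} if all $d_a\ge0$, and $d_a\le d_{a+1}$
whenever $c_a=c_{a+1}$. Put
\[
K=\prod_{a=1}^rE^-_{\bar\beta_{c_a}}(z_a)
=\exp\Big(\sum_{a=1}^r\sum_{m>0}y_{c_a,m}z_a^m\Big)=\sum_{d\in\Z^r}K_d\,z^d .
\]

\begin{Lemma}\label{sym}
If some $p_c<0$, then $R_p=0$. Otherwise let $G$ be any power series with constant
term $1$ in the ratios $z_a/z_{a'}$, $a<a'$. The coefficients of $z^d$ in $GK$,
for admissible $d$, form a basis of $R_p$.
\end{Lemma}

\begin{proof}
Pair $\mathcal D=\C[\partial_{c,m}]$ with $R$ by $(g,f)=(gf)|_{y=0}$. This pairing
is perfect in each weight. Regard $\partial_{c,m}$ as the $m$th power sum of an
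alphabet attached to $c$, so that $\mathcal D$ is a tensor product of rings of
symmetric functions ([M], Section I.2). Then
\[
E^+_{\gamma_c}(w)=\sum_{m\ge0}(-1)^m\sigma_{c,m}w^{-m},
\]
where the $\sigma_{c,m}$ are the elementary symmetric functions. So $R_p$ is the
common kernel of the $\sigma_{c,m}$ with $m>p_c$. Equivalently, it is the
orthogonal complement of the ideal $\mathcal I$ that they generate. If some
$p_c<0$, then $\mathcal I$ contains $\sigma_{c,0}=1$, and $R_p=0$.

Otherwise, specialize the alphabet of $c$ to the $p_c$ variables $z_a$ with
$c_a=c$. This map $g\mapsto g(z)$ identifies $\mathcal D/\mathcal I$ with the
polynomials that are symmetric in each group of variables. The monomial symmetric
polynomials, indexed by the admissible $d$, form a basis of that ring. Since
$\partial_{c,m}K=\big(\sum_{c_a=c}z_a^m\big)K$, we have $(g,K)=g(z)$. In other
words, $(g,K_d)$ is the coefficient of $z^d$ in $g(z)$. So the $K_d$ with $d$
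admissible lie in $R_p$ and form the dual basis. This settles the case $G=1$.

In general, order $\Z^r$ lexicographically, comparing the last entries first. The
coefficient of $z^d$ in $GK$ is $K_d$ plus a combination of $K_{d'}$, where $d'$
is obtained from $d$ by moving units to later positions. Thus $d'>d$, and $d'$ has
the same sum as $d$. If $d'$ has a negative entry, then $K_{d'}=0$. If not, sort
each group of entries of $d'$ into increasing order. This makes $d'$ admissible,
does not change $K_{d'}$, and does not decrease $d'$. There are finitely many
admissible $d$ with a given sum, and on them the transition matrix is
unitriangular.
\end{proof}

\section{The quasi-particle basis}

The following is Definition 4.1 of [GeII], with the quasi-particles numbered
consecutively from right to left.

\begin{Definition}\label{def}
Let $\B$ be the set of monomials
\[
b=\pi x_{s_r\alpha_{i_r}}(m_r)\cdots\pi x_{s_1\alpha_{i_1}}(m_1),\qquad
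r\ge0,\quad c_a=(i_a,s_a)\in C,\quad m_a\in\Z,
\]
such that $i_1\le\dots\le i_r$, such that $s_{a+1}\le s_a$ whenever $i_{a+1}=i_a$,
and such that
\begin{equation}\label{diff}
m_a\le-s_a-\kappa_a\ \text{ for all }a,\qquad
m_{a+1}\le m_a-2s_a\ \text{ if }c_{a+1}=c_a .
\end{equation}
Here
\[
\kappa_a=\delta_{i_a,j}\max(s_a-k_0,0)+\sum_{a'<a}A_{i_ai_{a'}}\min(s_a,s_{a'}).
\]
Let $b^\psi$ be obtained from $b$ by replacing the $a$th factor with
$\psi_{s_a\alpha_{i_a}}(m_a+\ip{s_a\alpha_{i_a}}{\nu_a}/k)$, where
$\nu_a=\Lambda+\sum_{a'<a}s_{a'}\alpha_{i_{a'}}$.
\end{Definition}

These conditions have a simple meaning in the lattice. We have
$\kappa_a=\ip{\beta_{c_a}}{\lambda+\sum_{a'<a}\beta_{c_{a'}}}$, and
$\kappa_{a+1}=\kappa_a+2s_a$ if $c_{a+1}=c_a$. So (\ref{diff}) says exactly that
the vector $d$ with entries
\begin{equation}\label{d}
d_a=-m_a-s_a-\kappa_a
\end{equation}
is admissible.

\begin{Example}
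Let $n=k=2$ and $\hat\Lambda=2\hat\Lambda_0$, and take two quasi-particles of color
$1$ and one of color $2$. Then $\kappa=(0,2,-2)$. The vector $d=0$ gives
$\pi x_{\alpha_2}(1)\,\pi x_{\alpha_1}(-3)\,\pi x_{\alpha_1}(-1)$, the first entry
of Table 1 in [GeII].
\end{Example}

\begin{Lemma}\label{tops}
The vectors $\rho(k\alpha)\,b\,v$, with $\alpha\in Q$ and $b\in\B$, are nonzero,
and their leading terms form a basis of $\T$.
\end{Lemma}

\begin{proof}
Fix $\mu$ as in (\ref{mu}), with all $p_c\ge0$. Let $c_1,\dots,c_r$ be the
corresponding list, ordered as in Definition \ref{def}. By (\ref{pow}), the series
\[
\rho(k\alpha)\,\pi X_{\alpha_{i_r}}(z_r)^{s_r}\cdots\pi X_{\alpha_{i_1}}(z_1)^{s_1}v
\]
has no component of degree greater than $\deg\mu$. Its component of degree
$\deg\mu$ is a nonzero multiple of
$\rho(k\alpha)\,\pi\Gamma_{\beta_{c_r}}(z_r)\cdots\pi\Gamma_{\beta_{c_1}}(z_1)e^\lambda$.
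By (\ref{pigamma}) and (\ref{wick}), the latter equals
\[
\pm\,z_1^{\kappa_1}\cdots z_r^{\kappa_r}\;GK\,e^\mu,\qquad
G=\prod_{a<a'}(1-z_a/z_{a'})^{\ip{\bar\beta_{c_a}}{\bar\beta_{c_{a'}}}} .
\]
The vector $\rho(k\alpha)\,b\,v$ is the coefficient of $\prod_az_a^{-m_a-s_a}$ in
the series. So its component of degree $\deg\mu$ is a nonzero multiple of the
coefficient of $z^d$ in $GK\,e^\mu$, with $d$ as in (\ref{d}). By Lemma \ref{sym},
these components form a basis of $R_pe^\mu$. In particular they are nonzero, so
they are the leading terms. The remaining $\mu\in M_\lambda$ have $R_{p(\mu)}=0$.
\end{proof}

\begin{Theorem}\label{span}
The vectors $\rho(k\alpha)\,b\,v$, with $\alpha\in Q$ and $b\in\B$, span $\Omega$.
\end{Theorem}

\begin{proof}
They lie in $\Omega$, by (\ref{rho}). Let $u\in\Omega$ be nonzero. By Proposition
\ref{bound} and Lemma \ref{tops}, $\lt(u)$ is a linear combination of the leading
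terms of those vectors in the list that have degree $\deg u$. Subtracting the same
combination of the vectors themselves leaves zero or an element of $\Omega$ of
smaller degree. This process stops: if $R_{p(\mu)}\ne0$, then
$\deg\mu=\deg\lambda+\sum_{i,s}p_{i,s}\,s(k-s)\ge\deg\lambda$, so every nonzero
element of $\Omega$ has degree at least $\deg\lambda$.
\end{proof}

\begin{Theorem}\label{basis}
The vectors $\rho(k\alpha)\,b\,v$, with $\alpha\in Q$ and $b\in\B$, form a basis of
the coset subspace $\Omega$. The vectors $b^\psi v$, $b\in\B$, form a basis of the
parafermionic space $\Omega_{kQ}$.
\end{Theorem}

\begin{proof}
The first family spans by Theorem \ref{span}. It is independent because its
leading terms are. So $\Omega$ is a free $\C[kQ]$-module on the vectors $b\,v$,
and their classes form a basis of $\Omega_{kQ}$. By (\ref{psi}), $b^\psi v$ is a
nonzero multiple of $b\,v$.
\end{proof}

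\begin{Remark}
The particular order of colors and charges was not used. Theorem \ref{basis}
holds, with the same formula for $\kappa_a$, for any linear order on $C$. The
shape of $\hat\Lambda$ enters in the first step of Proposition \ref{bound}: the
leading summand of $J_s(w)^i$ must also be a most singular one on $v$.
\end{Remark}

\section{Characters}

The energy operator $D$, normalized by $Dv=0$, acts on $fe^\mu$ by
$\operatorname{wt}f+\frac12(|\mu|^2-|\lambda|^2)$. The parafermionic grading is
$D-D^{\ha}$, where $D^{\ha}$ acts on $\Omega_\nu$ by $(|\nu|^2-|\Lambda|^2)/2k$.
If $e^\mu$ has $\h$-weight $\nu$, the component of $\mu$ in $\h\otimes\omega'_k$
is $\nu\otimes\omega'_k/k$, of squared length $|\nu|^2/k$. Since
$\mu-\lambda\in\h\otimes\C^k$, it follows that $D-D^{\ha}$ acts on $fe^\mu$,
$f\in R$, by
\[
\operatorname{wt}f+\tfrac12\big(|\bar\mu|^2-|\bar\lambda|^2\big).
\]
In particular it commutes with $\rho(kQ)$.

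Each $b\,v$ is an eigenvector of $D$ and of $\h$, so its eigenvalue can be read
from its leading term. That eigenvalue is
$\sum_ad_a+\frac12\big|\sum_cp_c\bar\beta_c\big|^2+\sum_cp_c\ip{\bar\beta_c}\lambda$,
where
\[
\ip{\bar\beta_{i,s}}{\bar\beta_{i',s'}}=A_{ii'}\Big(\min(s,s')-\frac{ss'}k\Big),\qquad
\ip{\bar\beta_{i,s}}\lambda=\delta_{ij}\Big(\max(s-k_0,0)-\frac{sk_j}k\Big).
\]
The admissible $d$ have generating function $\prod_c1/(q)_{p_c}$, where
$(q)_p=(1-q)\cdots(1-q^p)$. Theorem \ref{basis} therefore gives Georgiev's formula
\begin{equation}\label{char}
\operatorname{Tr}q^{D-D^{\ha}}\Big|_{\Omega_{kQ}}=
\sum_{p\in\Z_{\ge0}^C}
\frac{q^{\frac12\sum A_{ii'}\left(\min(s,s')-\frac{ss'}k\right)p_{i,s}p_{i',s'}
\,+\,\sum_s\left(\max(s-k_0,0)-\frac{sk_j}k\right)p_{j,s}}}
{\prod_{i,s}(q)_{p_{i,s}}}.
\end{equation}
For $k_j=0$ this is the type $A$ formula of [KNS].

To obtain the character of $\Omega_\nu$, keep only the terms with
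$\Lambda+\sum_{i,s}s\,p_{i,s}\alpha_i\equiv\nu \pmod{kQ}$. Multiplying the result
by $q^{(|\nu|^2-|\Lambda|^2)/2k}/(q)_\infty^n$ gives the trace of $q^D$ on the
$\nu$-weight space of $L$. This determines the string functions and the character
of the whole module.

\end{document}
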